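\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\acts}{\triangleright}
\newcommand{\cop}{\triangle}
\newcommand{\ts}{\otimes}

\title{Plane waves and the Hopf star algebra\\ of $\kappa$-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Durhuus and Sitarz that their algebra $\CC$ of
polynomially bounded smooth functions is a Hopf star algebra realizing $\kappa$-Minkowski
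space. One estimate shows that all the structure maps are continuous, and plane waves span
a dense subspace, so the Hopf algebra axioms reduce to the axioms of a group. The same
argument gives the action of the $\kappa$-Poincar\'e algebra on $\CC$, and it extends the
theorem from two star products to the whole family defined by these authors.
\end{abstract}

\section{Introduction}

In two dimensions, and with the deformation parameter scaled to $1$, the $\kappa$-Minkowski
space $M_\kappa$ of \cite{MR} is the algebra with self-adjoint generators $t,x$ and the relation
\begin{equation}\label{mink}
[t,x]=ix .
\end{equation}
It is a Hopf algebra in which both generators are primitive. The corresponding Lie group
is $G=\R^2$ with
\begin{equation}\label{group}
(u,p)(v,q)=(u+v,\,p+e^{-u}q),\qquad (u,p)^{-1}=(-u,-e^{u}p).
\end{equation}

Durhuus and Sitarz \cite{DS} derived a star product from convolution on $G$ and extended it
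to a space $\CC$ of smooth functions on $\R^2$ containing the polynomials. Their main result
is that $\CC$ is a Hopf star algebra whose structure agrees with that of $M_\kappa$
\cite[Proposition 3.3 and Theorem 3.6]{DS}. They also showed that it is a module algebra
over the $\kappa$-Poincar\'e algebra \cite[Theorems 4.2 and 4.4]{DS}. The operations on $\CC$
are oscillatory integrals, and the proof in \cite{DS} composes these integrals. Separate
arguments with convergence factors are needed for the independence of cut-offs, associativity,
the reversal of products by the involution, the antipode identity and the twisted Leibniz rule.
Later work, e.g.\ \cite{MS,PW}, refers to \cite{DS} for the construction of $\CC$, and we know
of no other proof.

Our purpose is to prove these results without computing any composition of oscillatory
integrals. We rely on familiar ideas. That plane waves multiply according to \eqref{group}
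is standard in the physics literature; see \cite{ALZ}, where questions of domain are set aside.
The compactly supported distributions on a Lie group form a topological Hopf algebra, in
which point masses span a dense subspace and the enveloping algebra is obtained by
differentiating them \cite{BFGP}, \cite[Section 1]{BP}. This is the model for our argument.
It does not cover $\CC$, whose elements, such as $e^{i\beta^2}$, need not have compactly
supported Fourier transforms. To reach all of $\CC$ we use bounded pointwise convergence,
in the manner of the weak continuity used for symbols in \cite[Section 18.4]{Hor}, and we
carry out the partial integration of \cite{DS} once, for a formula that contains all the
structure maps. No result of these papers is assumed in the proofs.

Section~\ref{sec:2} contains the analysis, which consists of a density lemma and one estimate.
The main theorem is deduced in Section~\ref{sec:3}, and the $\kappa$-Poincar\'e action is
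treated in Section~\ref{sec:4}. We close with some remarks in Section~\ref{sec:5}.

\section{Plane waves and maps of the group}\label{sec:2}

\subsection{The spaces $\CC_k$}

We begin with the function spaces of \cite{DS} and add a notion of convergence.

\begin{definition}
A smooth function $F(\alpha,\beta)$ on $\R^k\times\R^k$ belongs to $\CC_k$ if
\begin{equation}\label{pol}
|\partial_\alpha^n\partial_\beta^mF(\alpha,\beta)|\le
c_{n,m}(1+|\alpha|)^{N_n}(1+|\beta|)^{M_{n,m}}
\end{equation}
for all multi-indices $n,m$, with non-negative constants and with $N_n$ independent of $m$,
and if its Fourier transform $\tilde F$ in $\alpha$ is supported in $K\times\R^k$ for some
compact $K$. The smallest such $K$ is the $\alpha$-support $K_F$. We put $\CC=\CC_1$ and
$\CC_0=\mathbb C$.

We write $F_j\to F$ in $\CC_k$ if $F_j$ tends to $F$ pointwise, all $F_j$ satisfy \eqref{pol}
with the same constants and exponents, and all $K_{F_j}$ lie in one compact set. A map is
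called continuous if it preserves such limits.
\end{definition}

If $F_j\to F$, then $F_j$ tends to $F$ as a tempered distribution, by dominated convergence,
and all derivatives converge pointwise, by the Arzel\`a--Ascoli theorem. Differentiation,
multiplication by a coordinate, complex conjugation and the tensor product
$\CC_k\times\CC_l\to\CC_{k+l}$ are thus continuous.

Write the points of $G^k$ as $g=(u,p)\in\R^k\times\R^k$. The \emph{plane waves}
$$
e_g(\alpha,\beta)=e^{i(u\cdot\alpha+p\cdot\beta)}
$$
belong to $\CC_k$, and $e_g\ts e_h=e_{(g,h)}$. Along a smooth curve
$g(\tau)=(u(\tau),p(\tau))$ we have
\begin{equation}\label{curve}
\frac{d}{d\tau}\,e_{g(\tau)}=i(\dot u\cdot\alpha+\dot p\cdot\beta)\,e_{g(\tau)} .
\end{equation}
By the mean value theorem, each derivative of the difference quotients is bounded by a
constant times $(1+|\alpha|)(1+|\beta|)$, so these quotients converge in $\CC_k$. Hence
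continuous linear and antilinear maps commute with the differentiation in \eqref{curve}.

\begin{lemma}\label{dense}
Let $F\in\CC_k$ and let $K$ be a compact neighbourhood of $K_F$. There are finite linear
combinations $F_{j\nu}$ of plane waves $e_{(u,p)}$ with $u\in K$ such that
$F=\lim_j\lim_\nu F_{j\nu}$, both limits being taken in $\CC_k$. In particular, a continuous
linear or antilinear map on $\CC_k$ is determined by its values on plane waves.
\end{lemma}

\begin{proof}
Take a Schwartz function $\psi$ on $\R^{2k}$ with $\psi(0)=1$ and with Fourier transform
supported in the unit ball. Then $F_j(\alpha,\beta)=\psi(\alpha/j,\beta/j)F(\alpha,\beta)$
is a Schwartz function whose $\alpha$-support lies within distance $1/j$ of $K_F$.
By the Leibniz rule, $F_j\to F$. For large $j$, Fourier inversion gives
$F_j=\int dg\,a(g)e_g$ with a Schwartz function $a$ supported in $K\times\R^k$.
The Riemann sums
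$$
F_{j\nu}=\nu^{-2k}\sum_{g\in\nu^{-1}\mathbb Z^{2k},\ |g|\le\nu}a(g)\,e_g
$$
converge pointwise to $F_j$. Their derivatives of order $d$ are bounded by
$\nu^{-2k}\sum_g|g|^d|a(g)|$, which is bounded in $\nu$. Thus $F_{j\nu}\to F_j$.
\end{proof}

The last assertion also applies to separately continuous multilinear maps, taking one
argument at a time.

\subsection{The push-forward}

Call a map $\Phi:G^k\to G^l$ \emph{admissible} if it has the form
$$
\Phi(u,p)=(Au,\,B(u_V)p).
$$
Here $A$ is a real $l\times k$ matrix, $u_V$ is the orthogonal projection of $u$ on a subspace
$V\subseteq\R^k$ of some dimension $r$, and $B$ is a smooth function on $V$ with values in the
real $l\times k$ matrices. The multiplication and inversion \eqref{group} are admissible, and
so are Cartesian products and compositions of admissible maps.

Given $F\in\CC_k$, choose $\chi\in C_c^\infty(V)$ equal to $1$ near the projection of $K_F$ on
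$V$, and consider the iterated integral
\begin{equation}\label{push}
(\Phi_*F)(\alpha,\beta)=\frac1{(2\pi)^r}\int_V ds\int_V dv\,
\chi(v)\,F\bigl(A^{T}\alpha+s,\,B(v)^{T}\beta\bigr)\,e^{-is\cdot v}.
\end{equation}
For $r=0$ this means the substitution $F(A^T\alpha,B^T\beta)$.

\begin{prop}\label{main}
The integral \eqref{push} converges and does not depend on $\chi$. It defines the unique
continuous linear map $\Phi_*:\CC_k\to\CC_l$ such that
$$
\Phi_*e_g=e_{\Phi(g)},\qquad g\in G^k .
$$
Moreover, $K_{\Phi_*F}\subseteq AK_F$.
\end{prop}

\begin{proof}
First fix an arbitrary $\chi\in C_c^\infty(V)$. Denote the right-hand side of \eqref{push}
by $T_\chi F$ and its inner integral by $J(s,\alpha,\beta)$. Partial integration gives
$$
(1+|s|^2)^L\,\partial_\alpha^n\partial_\beta^mJ=\int_V dv\,e^{-is\cdot v}
(1-\nabla_v^2)^L\partial_\alpha^n\partial_\beta^m
\Bigl[\chi(v)F\bigl(A^T\alpha+s,B(v)^T\beta\bigr)\Bigr].
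$$
The derivatives in $v$ and $\beta$ never fall on the first argument of $F$, and $B$ and its
derivatives are bounded on the support of $\chi$. Therefore \eqref{pol} yields
\begin{equation}\label{est}
|\partial_\alpha^n\partial_\beta^mJ|\le c\,(1+|s|)^{N-2L}(1+|\alpha|)^N(1+|\beta|)^M,
\qquad N=\max_{|n'|=|n|}N_{n'},
\end{equation}
where $|n|$ is the order of $n$. Although $c$ and $M$ depend on $L$ and $m$, the exponent $N$
does not. Taking $2L>N+r$, we see that $T_\chi F$ is a well-defined smooth function with bounds
of the form \eqref{pol}, and that these bounds depend on $F$ only through its own bounds.
If $F_j\to F$, dominated convergence, first in $v$ and then in $s$, shows that $T_\chi F_j$
tends to $T_\chi F$ pointwise. The bounds being uniform, it also converges as a tempered
distribution.

For a plane wave, the Fourier inversion formula gives
$$
T_\chi e_{(u,p)}=\frac{e^{iAu\cdot\alpha}}{(2\pi)^r}\int_V ds\,e^{is\cdot u_V}
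\int_V dv\,e^{-is\cdot v}\chi(v)e^{iB(v)p\cdot\beta}=\chi(u_V)\,e_{\Phi(u,p)} .
$$

Now let $\chi$ be as in \eqref{push}. Apply Lemma~\ref{dense} with $K$ so small that $\chi=1$
on its projection, and write $F_{j\nu}=\sum_g c_{j\nu}(g)e_g$. Then
$$
T_\chi F=\lim_j\lim_\nu\sum_g c_{j\nu}(g)\,e_{\Phi(g)}
$$
as tempered distributions. Since one $K$ serves for any two choices of $\chi$, the result is
independent of $\chi$. Its Fourier transform in $\alpha$ is supported in $AK\times\R^l$.
Hence $\Phi_*F\in\CC_l$, and shrinking $K$ gives $K_{\Phi_*F}\subseteq AK_F$.
A single $\chi$ can be used for two functions, or for a whole convergent sequence, so
$\Phi_*$ is linear and continuous. Uniqueness follows from Lemma~\ref{dense}.
\end{proof}

By uniqueness, $\Phi_*$ does not depend on the choice of $V$, and
\begin{equation}\label{functor}
\Id_*=\Id,\qquad(\Psi\circ\Phi)_*=\Psi_*\Phi_*,\qquad
(\Phi\times\Psi)_*(F\ts H)=\Phi_*F\ts\Psi_*H .
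\end{equation}
We write $\Phi_*\ts\Psi_*$ for $(\Phi\times\Psi)_*$ and $1$ for an identity factor.

\begin{remark}\label{freeze}
In \cite{DS}, $\Phi_*\ts1$ means $\Phi_*$ acting on the first variables while the others are
held fixed. This is the same map. Indeed, fixing variables turns plane waves into multiples of
plane waves, so by Lemma~\ref{dense} it turns $F$ into an element of $\CC_k$ with
$\alpha$-support in the projection of $K_F$. Formula \eqref{push} for $\Phi\times\Id$ is then
exactly \eqref{push} for $\Phi$, applied to this element. The same holds for $1\ts\Phi_*$.
\end{remark}

\section{Hopf algebra structure}\label{sec:3}

\subsection{The Hopf algebra $\CC$}

The operations of \cite{DS} are given, for $f,f'\in\CC$, $F\in\CC_2$ and $H\in\CC_k$, by
$f*f'=m_*(f\ts f')$ and
\begin{align}
(m_*F)(\alpha,\beta)&=\frac1{2\pi}\int ds\int dv\,\chi(v)\,
F(\alpha+s,\alpha,\beta,e^{-v}\beta)\,e^{-isv},\label{prod}\\
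H^*(\alpha,\beta)&=\frac1{(2\pi)^k}\int ds\int dv\,\chi(v)\,
\bar H(\alpha+s,e^{-v_1}\beta_1,\dots,e^{-v_k}\beta_k)\,e^{-is\cdot v},\label{inv}\\
(\cop f)(\alpha_1,\alpha_2,\beta_1,\beta_2)&=f(\alpha_1+\alpha_2,\beta_1+\beta_2),
\qquad\varepsilon(f)=f(0,0),\label{coprod}\\
(Sf)(\alpha,\beta)&=\overline{f^*}(-\alpha,-\beta).\label{anti}
\end{align}
The cut-off $\chi$ equals $1$ near the first projection of $K_F$ in \eqref{prod}, and near
$-K_H$ in \eqref{inv}.

All of these are built from \eqref{push}. Formula \eqref{prod} is the push-forward by the group
multiplication $m$, with $A=(1,1)$, $B(v)=(1,e^{-v})$ and $V$ the first axis.
Formula \eqref{inv} is complex conjugation followed by the push-forward by
$(u,p)\mapsto(u,e^{-u}p)$ in each factor. The maps $\cop$ and $\varepsilon$ come from the
diagonal $G\to G^2$ and from $G\to G^0$, with $r=0$. By Proposition~\ref{main}, the operations
are therefore well defined and continuous, and
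\begin{equation}\label{waves}
e_g*e_h=e_{gh},\qquad e_g^*=e_{g^{-1}},\qquad\cop e_g=e_g\ts e_g,\qquad
\varepsilon(e_g)=1,\qquad Se_g=e_{g^{-1}} .
\end{equation}
The second formula holds on every $G^k$, so that $(f\ts f')^*=f^*\ts f'^*$. The last one shows
that $S$ is the push-forward by inversion.

Likewise, the product on $\CC_2$ is $F*H=M_*(F\ts H)$, where $M$ is the multiplication of
$G^2$. With $V$ spanned by the first two axes, \eqref{push} is the formula for $M_*$ in \cite{DS}.
Finally, the flip $F\mapsto F^\wedge$ of the two pairs of variables is the push-forward by
$(g,h)\mapsto(h,g)$.

As in \cite{DS}, the space $\CC_k$ takes the place of the $k$-th tensor power of $\CC$ in the
Hopf algebra axioms. We can now prove the main theorem.

\begin{theorem}\label{hopf}
With the operations \eqref{prod}--\eqref{anti} and the constant function $1$ as unit, $\CC$ is a
Hopf star algebra, and $S^2=\Id$. The assignment $\iota(t)=\alpha$, $\iota(x)=\beta$ defines an
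injective homomorphism of involutive algebras $\iota:M_\kappa\to\CC$, and
\begin{equation}\label{compat}
\cop\,\iota=(\iota\ts\iota)\,\cop,\qquad\varepsilon\,\iota=\varepsilon,\qquad S\,\iota=\iota\,S .
\end{equation}
\end{theorem}

\begin{proof}
Note that $1=e_{(0,0)}$. The identities to be proved are listed below, together with the common
value that all their members take on a plane wave, as computed from \eqref{waves}.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
m_*(m_*\ts1)=m_*(1\ts m_*) & e_{(g_1,g_2,g_3)}\mapsto e_{g_1g_2g_3}\\
1*f=f*1=f^{**}=S^2f=f & e_g\mapsto e_g\\
(\cop\ts1)\cop=(1\ts\cop)\cop & e_g\mapsto e_{(g,g,g)}\\
(\varepsilon\ts1)\cop=(1\ts\varepsilon)\cop=\Id & e_g\mapsto e_g\\
\cop\,m_*=M_*(\cop\ts\cop) & e_{(g,h)}\mapsto e_{(gh,gh)}\\
\varepsilon\,m_*=\varepsilon\ts\varepsilon & e_{(g,h)}\mapsto1\\
m_*(S\ts1)\cop f=m_*(1\ts S)\cop f=\varepsilon(f)1\quad & e_g\mapsto1\\
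S\,m_*F=m_*(S\ts S)F^\wedge & e_{(g,h)}\mapsto e_{h^{-1}g^{-1}}\\
(m_*F)^*=m_*(F^*)^\wedge & e_{(g,h)}\mapsto e_{h^{-1}g^{-1}}\\
(\cop f)^*=\cop(f^*) & e_g\mapsto e_{(g^{-1},g^{-1})}\\
\varepsilon(f^*)=\overline{\varepsilon(f)} & e_g\mapsto1
\end{array}
$$
In each row the members are continuous, and are all linear or all antilinear. They are
therefore equal by Lemma~\ref{dense}. Since $\cop1=1\ts1$ and $\varepsilon(1)=1$, it follows that
$\CC$ is a Hopf star algebra.

By \eqref{curve}, $i\alpha$ and $i\beta$ are the derivatives at $\tau=0$ of the plane waves along
the one-parameter subgroups $(\tau,0)$ and $(0,\tau)$. Differentiating
$$
e_{(\tau,0)}*e_{(v,q)}=e_{(\tau+v,\,e^{-\tau}q)},\qquad e_{(0,\tau)}*e_{(v,q)}=e_{(v,\,\tau+q)}
$$
and using Lemma~\ref{dense} once more, we find
$$
\alpha*f=\alpha f+i\beta\,\partial_\beta f,\qquad\beta*f=\beta f,\qquad f\in\CC .
$$
Thus $\alpha*\beta-\beta*\alpha=i\beta$, which is \eqref{mink}, and $\iota$ is well defined.
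It is injective because the monomials $x^mt^n$ span $M_\kappa$ and
$\iota(x^mt^n)=\beta^m\alpha^n$.

Along both subgroups, $S$ and $^*$ replace $\tau$ by $-\tau$. Differentiation gives
$S\alpha=-\alpha$, $S\beta=-\beta$, $\alpha^*=\alpha$ and $\beta^*=\beta$. By \eqref{coprod},
$\alpha$ and $\beta$ are primitive and are annihilated by $\varepsilon$. So \eqref{compat} and
compatibility with $^*$ hold on the generators. They hold on all of $M_\kappa$ because
$\cop,\varepsilon$ preserve products and $S$, $^*$ reverse them.
\end{proof}

\subsection{The left-invariant case and other star products}

Let $\varphi$ be a smooth positive function on $\R$. The map $\theta(u,p)=(u,\varphi(u)p)$ and its
inverse are admissible, so $\theta_*$ is a bijection of $\CC$ by \eqref{functor}. Put
$$
f*_\varphi f'=\theta_*^{-1}(\theta_*f*\theta_*f'),\qquad
f^{*_\varphi}=\theta_*^{-1}\bigl((\theta_*f)^*\bigr),\qquad S_\varphi=\theta_*^{-1}S\,\theta_* .
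$$
On Schwartz functions in $\CC$, \eqref{push} reads
$\widetilde{\theta_*f}(v,\beta)=\tilde f(v,\varphi(v)\beta)$. This is the map used in
\cite[Section 2.2]{DS} to define the products $*_\varphi$ and their involutions on such functions,
so the formulas above extend those operations to $\CC$. In \cite{DS} the extension is given for
$\varphi=1$ and for $\varphi(u)=e^{-u}$, which correspond to the right and left Haar measures.

\begin{corollary}
For every smooth positive $\varphi$, Theorem~\ref{hopf} holds for $*_\varphi$, $^{*_\varphi}$ and
$S_\varphi$, with $\cop$ and $\varepsilon$ unchanged. The resulting Hopf star algebras are all
isomorphic.
\end{corollary}

\begin{proof}
By \eqref{functor} we have $\cop\,\theta_*=(\theta_*\ts\theta_*)\cop$,
$\varepsilon\,\theta_*=\varepsilon$ and $\theta_*1=1$, so the whole structure is transported by
$\theta_*$. By \eqref{curve}, $\theta_*\alpha=\alpha$ and $\theta_*\beta=\varphi(0)\beta$.
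The factor $\varphi(0)$ is absorbed by the automorphism $t\mapsto t$, $x\mapsto\varphi(0)x$ of the
Hopf star algebra $M_\kappa$.
\end{proof}

\section{Lorentz covariance}\label{sec:4}

We use the presentation of the $\kappa$-Poincar\'e algebra $\CP_\kappa$ given in \cite{DS}. It has
mutually commuting self-adjoint generators $E,P,\CE^{\pm1}$ and a generator $N=-N^*$, with
\begin{gather}
[N,E]=P,\qquad[N,\CE]=-\CE P,\qquad[N,P]=\tfrac12(1-\CE^2-P^2),\label{poin}\\
\cop E=E\ts1+1\ts E,\qquad\cop\CE=\CE\ts\CE,\nonumber\\
\cop P=P\ts1+\CE\ts P,\qquad\cop N=N\ts1+\CE\ts N.\nonumber
\end{gather}
The counit is $1$ on $\CE$ and $0$ on $E,P,N$. The antipode sends $E,\CE,P,N$ to
$-E,\CE^{-1},-\CE^{-1}P,-\CE^{-1}N$, respectively.

The generator $\CE$ will act by an imaginary translation. For $f\in\CC$, $\gamma\in\R$ and
$\chi=1$ near $K_f$, set
$$
f(\alpha+i\gamma,\beta)=\frac1{2\pi}\int ds\,f(s,\beta)\int dv\,\chi(v)\,e^{i(\alpha+i\gamma-s)v}.
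$$
The right-hand side is entire in $\alpha+i\gamma$. For $\gamma=0$ it is $\Id_*f=f$, so it is the
analytic continuation of $f$. For fixed $\gamma$ it is the convolution of $f$ in $\alpha$ with a
Schwartz function. Such a convolution preserves bounds of the form \eqref{pol}, does not enlarge
$\alpha$-supports, and preserves limits by dominated convergence. Consequently
\begin{equation}\label{action}
\begin{gathered}
E=-i\partial_\alpha,\qquad P=-i\partial_\beta,\qquad
(\CE^{\pm1}f)(\alpha,\beta)=f(\alpha\pm i,\beta),\\
N=-i\alpha P-\tfrac i2\beta\,(1-\CE^2-P^2)
\end{gathered}
\end{equation}
are continuous operators on $\CC$. For the same reasons they are continuous on $\CC_2$ when
acting on either pair of variables.

\begin{theorem}\label{module}
The operators \eqref{action} define an action of $\CP_\kappa$ that makes $\CC$ an involutive Hopf
module algebra. That is, for $X\in\CP_\kappa$, $F\in\CC_2$ and $f\in\CC$,
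\begin{equation}\label{mod}
X\acts m_*F=m_*(\cop X\acts F),\qquad X\acts1=\varepsilon(X)1,\qquad
(X\acts f)^*=(SX)^*\acts f^* .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{dense} it is enough to consider plane waves. Let $g=(u,p)$ and $h=(v,q)$.
The operators $E,P,\CE$ multiply $e_g$ by $u,p,e^{-u}$, and so they commute. By \eqref{curve},
$Ne_g$ is the derivative of $g\mapsto e_g$ along the vector field
$$
\xi(u,p)=\bigl(-p,\ \tfrac12(p^2+e^{-2u}-1)\bigr).
$$
If $D$ is one of $E,P,\CE$, with $De_g=d(g)e_g$, differentiation along $\xi$ gives
$[N,D]e_g=-(\xi d)(g)\,e_g$. The three cases are the relations \eqref{poin}, so we have an action.

It suffices to check \eqref{mod} on generators, since $\cop$, $\varepsilon$ and $X\mapsto(SX)^*$
are multiplicative. The middle identity is immediate. For $E$, $P$ and $\CE^{\pm1}$, the first
identity is the formula for $gh$ in \eqref{group}, and the last is the formula for $g^{-1}$.

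It remains to treat $N$. The function $\cop N\acts e_{(g,h)}$ is the derivative of $e_{(g,h)}$
along $(\xi(g),e^{-u}\xi(h))$. The differential of the group multiplication maps this vector to
$$
\Bigl(-p-e^{-u}q,\ \tfrac12(p^2+e^{-2u}-1)+e^{-u}pq+\tfrac12e^{-2u}(q^2+e^{-2v}-1)\Bigr)=\xi(gh).
$$
As $m_*$ commutes with differentiation along curves, $m_*(\cop N\acts e_{(g,h)})=Ne_{gh}$.
Similarly, the differential of the inversion maps $\xi(g)$ to
$$
\bigl(p,\ \tfrac12(e^up^2+e^u-e^{-u})\bigr)=e^{-u}\xi(g^{-1}).
$$
Hence $(Ne_g)^*=e^{-u}Ne_{g^{-1}}=N\CE^{-1}e_g^*$, and $N\CE^{-1}=(SN)^*$.
\end{proof}

\begin{remark}
The factor $e^{-u}$ in front of $\xi(h)$ is the infinitesimal form of the back-reaction of momenta
on boosts. It was found by Majid and is discussed in \cite{GM}.
\end{remark}

\section{Conclusions}\label{sec:5}

The Hopf star algebra $\CC$ is the continuous extension of the group algebra of $G$, realized as
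the span of the plane waves. The two conditions defining $\CC$ are what the estimate \eqref{est}
needs: the compact $\alpha$-support keeps $B(v)$ bounded, and the independence of $N_n$ from $m$
lets partial integration produce decay in $s$. We have not revisited the results of \cite{DS} on
the Schwartz subalgebra, such as its Hilbert--Schmidt completions and its twisted trace, which are
not needed here.

Section~\ref{sec:2} does not use that $\alpha$ and $\beta$ have the same number of components.
The proof of Theorem~\ref{hopf} therefore applies equally to $G=\R\ltimes\R^{d-1}$, that is, to
$\kappa$-Minkowski space in any dimension $d$.

\end{document}
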